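\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Skew}{Skew}

\begin{document}

\title{Bernstein--Reznikov integrals on simple real Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simple real Jordan algebras for which the Bernstein--Reznikov
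triple integral is a product of Gamma functions, and we evaluate it in all these
cases. For real symmetric matrices the answer depends on the parity of the size.
We also show that no such formula exists for the complex, quaternionic and
octonionic hyperbolic spaces. The corresponding invariant trilinear forms are
continued meromorphically, with an explicit Gamma factor, in every rank.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Bernstein--Reznikov integral} is the mean value of
$|x_2-x_3|^{2a_1}|x_3-x_1|^{2a_2}|x_1-x_2|^{2a_3}$ over three points of a circle.
It is the value, on the spherical vectors, of the invariant trilinear form on three
principal series representations of $\mathrm{PGL}(2,\R)$. Bernstein and Reznikov
\cite{BR} expressed it by Gamma functions and used the result to estimate triple
products of Maass forms.

The integral has since been studied on several other flag manifolds. For spheres it
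is again a product of Gamma functions \cite{De,CKOP}, and the poles of the trilinear
forms are known \cite{CO,BC}. Clerc, Kobayashi, {\O}rsted and Pevzner \cite{CKOP}
found a similar formula for the real symplectic group, and Clare \cite{Cl} treated
the complex one. On the other hand, for the linear group acting on projective space
\cite{CKOP} and for the remaining groups of real rank one \cite{BKZ}, only
hypergeometric series were obtained. Clare \cite[\S5]{Cl} notes that no closed
formula is available in these cases, and raises the problem of accounting for the
existence or non-existence of closed formulas.

We take ``closed formula'' to mean \emph{Gamma product}: a constant, times the
exponential of a linear form, times finitely many factors $\Gamma(L)^{\pm1}$ with
$L$ affine in $(a_1,a_2,a_3)$. We decide when such a formula exists for the
conformal compactifications of all simple real Jordan algebras. These are the
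natural higher rank analogues of spheres. They include the Grassmannians of
half-dimensional subspaces, the Lagrangian Grassmannians, the quadrics and the
groups $\mathrm U(\ell)$, $\mathrm{SO}(2\ell)$, $\mathrm{Sp}(\ell)$.

To state the results, let $V$ be a simple real Jordan algebra of dimension $n$ and
split rank $\ell$, and let $X$ be its conformal compactification. The determinant of
$V$ gives a kernel $\delta:X\times X\to[0,1]$, which on a sphere is half the chordal
distance. For $a=(a_1,a_2,a_3)$ with $\Re a_i\ge0$, put $|a|=a_1+a_2+a_3$ and
\[
T_a(f)=\int_{X^3}\delta(x_2,x_3)^{2a_1}\delta(x_3,x_1)^{2a_2}\delta(x_1,x_2)^{2a_3}
f(x_1,x_2,x_3)\,dx_1dx_2dx_3 ,
\]
where $dx$ is the standard probability measure on $X$. The Bernstein--Reznikov
integral of $V$ is $I(a)=T_a(1)$. The structure constants $e$ and $d$, and the
half-sum of roots $\rho=(\rho_1,\dots,\rho_\ell)$, are recalled in
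Section~\ref{sec:kernel}. Define
\begin{align*}
\cD(s)&=C\prod_{j=1}^{\ell}\Gamma\bigl(s+1+\rho_1+|\rho_j|\bigr),\\
\cN(s)&=C'\prod_{j=1}^{\ell}
\frac{\Gamma\bigl(s+\frac{e+1}2+(j-1)\frac d4\bigr)\,
\Gamma\bigl(s+1+(j-1)\frac d4\bigr)}{\Gamma\bigl(s+1+\rho_1-|\rho_j|\bigr)},
\end{align*}
with $C,C'$ chosen so that $\cD(0)=\cN(0)=1$.

\begin{introthm}[Main theorem]\label{thm:main}
The integral $I(a)$ is not a Gamma product if $V$ is one of
\[
\Sym_{2k}(\R)\ (k\ge1),\qquad \Herm_\ell(\HH)\ (\ell\ge2),\qquad \Herm_3(\OO),
\]
or if $V=\R^{p,q}$ with $p,q\ge1$ and $|p-q|\notin\{0,2\}$. For every other simple
real Jordan algebra,
\begin{equation}\label{eq:main}\tag{$*$}
I(a)=\frac{\cN(a_1)\,\cN(a_2)\,\cN(a_3)\,\cD(a_1+a_2+a_3)}
{\cD(a_2+a_3)\,\cD(a_3+a_1)\,\cD(a_1+a_2)} .
\end{equation}
\end{introthm}

For $\ell=1$ this is the formula of \cite{BR,De,CKOP}. For $V=\Herm_\ell(\C)$ and
$V=\Sym_\ell(\R)$, the space $X$ carries the circular unitary and the circular
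orthogonal ensemble respectively, and $\delta(U,U')=2^{-\ell}|\det(U-U')|$. Thus the
joint moments of the three numbers $|\det(U_i-U_j)|$, for independent $U_1,U_2,U_3$,
are Gamma products in the unitary case for all sizes, and in the orthogonal case
exactly for odd sizes. The number of open orbits of the conformal group on $X^3$
does not decide the matter: it is the same for $\Sym_3(\R)$ and for $\Herm_3(\HH)$.

The second result concerns the whole distribution $T_a$. It is stated with an
explicit Gamma product $E$ attached to $V$, which is defined in \eqref{eq:E}.

\begin{introthm}\label{thm:cont}
For every simple real Jordan algebra, the distribution
\[
\frac{T_a}{E(a_1)\,E(a_2)\,E(a_3)\,E\bigl(|a|+\frac n{2\ell}\bigr)}
\]
extends to an entire function of $a\in\C^3$.
\end{introthm}

So the poles lie on four families of parallel hyperplanes, as on the sphere
\cite{CO}. When \eqref{eq:main} holds it exhibits poles in each family. We do not
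claim that every pole of the normalizing factor is a pole of $T_a$.

The last result treats the cases listed by Clare as having no known closed formula.

\begin{introthm}\label{thm:rankone}
Let $k\ge2$. The Bernstein--Reznikov integral is not a Gamma product for the kernel
$|1-\langle x,y\rangle|$ on the unit sphere of $\C^k$, $\HH^k$ or $\OO^2$, nor for
the kernel $|\langle x,y\rangle|$ on the unit sphere of $\R^k$.
\end{introthm}

As in \cite{CKOP}, we regard $I(a)$ as the trace of a product of three Knapp--Stein
operators. This gives a multiple series indexed by the dominant weights of $X$. For
most non-euclidean algebras it is the multivariable Dougall sum of van Diejen
\cite{vD}. For euclidean algebras the root system is of type $A$ and that sum does
not apply. We show that for $\Herm_\ell(\C)$ and $\Sym_{2k+1}(\R)$ the series is a
\emph{product of two} Dougall sums. The negative results come from the rational
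function obtained by setting $a_3=1$, whose zeros would have to lie on straight
lines.

The paper is arranged as follows. Section~\ref{sec:kernel} collects the known facts
on $X$ and on the spectrum of $\delta$. In Section~\ref{sec:bernstein} we prove a
Bernstein identity for the three-point kernel and deduce Theorem~\ref{thm:cont}.
Formula \eqref{eq:main} is proved, type by type, in Section~\ref{sec:eval}, and the
negative half of Theorem~\ref{thm:main} in Section~\ref{sec:neg}.
Section~\ref{sec:rankone} contains the proof of Theorem~\ref{thm:rankone}. The
structure constants are tabulated in an appendix.

\section{The kernel $\delta$ and its spectrum}\label{sec:kernel}

\subsection{Background on simple real Jordan algebras}
We refer to \cite{FK,HKM,BCK} for this material. Let $V$ be a simple real Jordan
algebra of dimension $n$ and rank $r$, with determinant $\det$. A Cartan involution
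splits $V$ as $V_+\oplus V_-$, where $V_+$ is a euclidean subalgebra. Its rank $\ell$
is the \emph{split rank} of $V$. Fix a Jordan frame $c_1,\dots,c_\ell$ of $V_+$, with
Peirce spaces $V_{ij}\subset V$, and put
\[
e=\dim V_{ii}-1,\qquad d_\pm=\dim(V_{ij}\cap V_\pm)\quad(i<j),\qquad d=d_++d_- ,
\]
with $d_\pm=0$ if $\ell=1$. We write
\[
\nu=\frac n\ell=e+1+(\ell-1)\frac d2,\qquad \nabla(x)=|\det x|^{\ell/r}.
\]
The algebra is \emph{split} if $e=0$. Then $r=\ell$, and otherwise $r=2\ell$.

We denote by $\R^{p,q}$ the algebra of rank two whose determinant has signature
$(p,q)$. The algebras $\R^{p,1}$ and $\R^{1,p}$ give the same pair $(X,\delta)$, and we
always use the second, which is euclidean. With this convention, the classification
(see the appendix) leaves three possibilities:
\begin{itemize}
\item[$-$] $V$ is \emph{balanced}, by which we mean $d_+=d_-$;
\item[$-$] $V$ is euclidean and $\ell\ge2$, so that $e=d_-=0$;
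\item[$-$] $V=\R^{p,q}$ with $p,q\ge2$ and $p\neq q$, so that $\ell=2$, $e=0$,
$d_+=q-1$, $d_-=p-1$.
\end{itemize}

\subsection{The conformal compactification}
Let $G$ be the identity component of the conformal group of $V$ and $K$ its standard
maximal compact subgroup. The conformal compactification $X$ contains $V$ as a dense
open subset. It is a compact symmetric space of $K$, of rank $\ell$, and $dx$ denotes
its $K$-invariant probability measure. The points
$x(\varphi)=\sum_j\tan(\varphi_j/2)\,c_j$, for $\varphi\in(\R/2\pi\Z)^\ell$, form a
maximal torus. We write $\infty=x(\pi,\dots,\pi)$. The positive restricted roots are
$\frac12(\varphi_i-\varphi_j)$, $\frac12(\varphi_i+\varphi_j)$ $(i<j)$ and $\varphi_j$,
with multiplicities $d_+$, $d_-$ and $e$. Their half-sum has coordinates
\begin{equation}\label{eq:rho}
\rho_j=\frac e2+\frac{d_+}4(\ell+1-2j)+\frac{d_-}4(\ell-1).
\end{equation}
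In particular $2\rho_1+1=\nu$.

The kernel $\delta$ is the $K$-invariant function on $X\times X$ given on
$V\times V$ by
\begin{equation}\label{eq:delta}
\delta(x,y)^2=\frac{\nabla(x-y)^2}{\varpi(x)\varpi(y)} .
\end{equation}
Here $\varpi$ is the smooth positive function on $V$ which is invariant under the
stabilizer of $0$ in $K$ and satisfies $\varpi(\sum t_jc_j)=\prod(1+t_j^2)$. Thus
$\delta(0,x(\varphi))=\prod|\sin(\varphi_j/2)|$ and
$\delta(\infty,x)^2=1/\varpi(x)$.

Let $J(g,x)$ be the Jacobian of $g\in G$ with respect to $dx$. The covariance of
$\det(x-y)$ under $G$ (see e.g.\ \cite{BCK}) reads
$\delta(gx,gy)^{2\nu}=J(g,x)J(g,y)\,\delta(x,y)^{2\nu}$. Hence $T_a$ is an invariant
trilinear form on three representations of the degenerate principal series
$\pi_\lambda(g)f(x)=J(g^{-1},x)^\lambda f(g^{-1}x)$. The parameters are
$\lambda_1=1+(a_2+a_3)/\nu$ and its cyclic permutations.

\subsection{The Knapp--Stein operators}
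For $\Re s\ge0$, let $A_s$ be the operator on $L^2(X)$ with kernel
$\delta(x,y)^{2s}$, and let $c(s)=\int_X\delta(0,x)^{2s}dx$. Let $\mathcal L$ be the
set of $m\in\Z^\ell$ such that $m_1\ge\dots\ge m_\ell$ and, in addition,
\[
m_\ell\ge0\ \text{ if } e>0,\qquad m_{\ell-1}\ge|m_\ell|\ \text{ if } d_->0 .
\]
We use the notation $|m|=\sum m_j$ and $(z)_k=\Gamma(z+k)/\Gamma(z)$ for $k\in\Z$, and
we put
\[
h_g(t)=\frac{t\,\Gamma(t+g)}{\Gamma(t+1-g)},\qquad\text{so that}\quad
h_0=1,\quad h_{1/2}(t)=t,\quad h_1(t)=t^2 .
\]

\begin{proposition}\label{prop:spec}
The space $L^2(X)$ is the sum of inequivalent irreducible $K$-modules $H_m$,
$m\in\mathcal L$, and the following hold.
\begin{enumerate}
\item[(i)] $\dim H_m=W(\rho+m)/W(\rho)$, where
\[
W(x)=\prod_{i<j}h_{d_+/2}(x_i-x_j)\,h_{d_-/2}(x_i+x_j)\prod_jh_{e/2}(x_j).
\]
\item[(ii)] $A_s$ acts on $H_m$ by the scalar $c(s)\Lambda_m(s)$, where
\begin{equation}\label{eq:Lambda}
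\Lambda_m(s)=\prod_{j=1}^\ell\frac{(\rho_j-\rho_1-s)_{m_j}}{(\rho_j+\rho_1+1+s)_{m_j}} .
\end{equation}
\item[(iii)] $c(s)=\cN(s)/\cD(s)$.
\end{enumerate}
\end{proposition}

These facts are known. The decomposition is the Cartan--Helgason theorem, and (i) is
Vretare's dimension formula \cite{Vr}. For (ii) see \cite{Sa1,Sa2,Zh}, and \cite{MS}
for a uniform treatment. In our coordinates it is the solution of the spectrum
generating recursion of \cite{BOO}: with $x=\rho+m$, raising $m_j$ by one multiplies
the eigenvalue by $(x_j-\rho_1-s)/(x_j+\rho_1+1+s)$. Statement (iii) is Selberg's
integral if $V$ is balanced and Morris' integral if $V$ is euclidean (see \cite{FW}).
For $\R^{p,q}$ it follows from the Weber--Schafheitlin integral.

The operators $A_s$ are Hilbert--Schmidt, and $I(a)$ is the trace of
$A_{a_1}A_{a_2}A_{a_3}$. Therefore
\begin{equation}\label{eq:S}
S(a):=\frac{I(a)}{c(a_1)c(a_2)c(a_3)}
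=\sum_{m\in\mathcal L}\dim H_m\;\Lambda_m(a_1)\Lambda_m(a_2)\Lambda_m(a_3).
\end{equation}
If $N\in\N$, then $\Lambda_m(N)=0$ unless $|m_j|\le N$ for all $j$. So the sum is
finite when $a_3=N$.

\section{The Bernstein identity for the three-point kernel}\label{sec:bernstein}

For spheres, an identity of the kind proved below was found by Beckmann and Clerc
\cite{BC}. We obtain the general one from the Bessel operators on a symmetric cone,
and then carry it to the other real forms in the manner of \cite{BCK}.

\subsection{The identity on a symmetric cone}
Let $V_0$ be a simple euclidean Jordan algebra with dimension $n_0$, rank $r_0$,
Peirce constant $d_0$, determinant $\Delta$ and cone $\Omega$. Put $\nu_0=n_0/r_0$ and
\[
b(s)=\prod_{j=0}^{r_0-1}\Bigl(s+j\frac{d_0}2\Bigr),\qquad
\gamma(s)=\prod_{j=0}^{r_0-1}\Gamma\Bigl(s+1+j\frac{d_0}2\Bigr),
\]
so that $\gamma(s+1)=b(s+1)\gamma(s)$. Let $P$ be the quadratic representation and
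$(v_\alpha)$ an orthonormal basis of $V_0$. The \emph{Bessel operator} is the
$V_0$-valued operator
\[
\cB_\lambda f(x)=\sum_{\alpha,\beta}\partial_\alpha\partial_\beta f(x)\,
P(v_\alpha,v_\beta)x+\lambda\sum_\alpha\partial_\alpha f(x)\,v_\alpha .
\]
We need three of its properties, see \cite[\S XV.2]{FK} and \cite{HKM}. First, its
components commute, and it transforms under the structure group like the gradient.
Second,
\begin{equation}\label{eq:conj}
\cB_{\nu_0-\sigma}\circ\Delta^\sigma=\Delta^\sigma\circ\cB_{\nu_0+\sigma}.
\end{equation}
This follows from
$\cB_\lambda\Delta^\sigma=\sigma(\sigma+\lambda-\nu_0)\Delta^\sigma x^{-1}$ and the
product rule. Third, the Bessel function
$\mathcal J_\lambda=\sum_{\mathbf m}(-1)^{|\mathbf m|}d_{\mathbf m}
\phi_{\mathbf m}/\bigl((\lambda)_{\mathbf m}(\nu_0)_{\mathbf m}\bigr)$,
in the notation of \cite{FK}, satisfies
$\cB_\lambda\mathcal J_\lambda=-\mathcal J_\lambda\mathbf 1$.

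\begin{lemma}\label{lem:bessel}
On $\Omega$ we have
$\Delta(\cB_\lambda)\Delta^{s+1}=b(s+1)\,b(s+1+\lambda-\nu_0)\,\Delta^s$.
\end{lemma}

\begin{proof}
We have $\Delta(\cB_\lambda)\mathcal J_\lambda=(-1)^{r_0}\mathcal J_\lambda$. By
equivariance, $\Delta(\cB_\lambda)$ maps polynomials of type $\mathbf m$ to
polynomials of type $\mathbf m-(1,\dots,1)$. Compare the components of type
$(N,\dots,N)$, for which $d_{\mathbf m}\phi_{\mathbf m}=\Delta^N$. This gives
\[
\Delta(\cB_\lambda)\Delta^{N+1}
=\prod_{j=0}^{r_0-1}\Bigl(\nu_0+N-j\frac{d_0}2\Bigr)
\Bigl(\lambda+N-j\frac{d_0}2\Bigr)\,\Delta^N .
\]
Since $\nu_0=1+(r_0-1)d_0/2$, this is the claim for $s=N$ and generic $\lambda$. After
division by $\Delta^s$, both sides of the claim are polynomials in $s$ and $\lambda$.
\end{proof}

For $\sigma\in\C^3$ put
$k_\sigma(y,z)=\Delta(y)^{\sigma_1}\Delta(z)^{\sigma_2}\Delta(y+z)^{\sigma_3}$, and let
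\[
D_\sigma=\Delta\bigl(\cB^{\,y}_{\nu_0-\sigma_1}+\cB^{\,z}_{\nu_0-\sigma_2}\bigr),
\]
where the superscript indicates the variable. This is a differential operator on
$V_0\times V_0$ whose coefficients are polynomials in $y$, $z$ and $\sigma$.

\begin{theorem}[Bernstein identity]\label{thm:BS}
On $\Omega\times\Omega$ we have
\begin{equation}\label{eq:BS}
D_\sigma\,k_{(\sigma_1,\sigma_2,\sigma_3+1)}
=b(\sigma_3+1)\,b(|\sigma|+1+\nu_0)\,k_\sigma .
\end{equation}
\end{theorem}

\begin{proof}
The second order part of $\cB_\lambda$ is linear in $x$. Hence, for every $F$,
\[
(\cB^{\,y}_\lambda+\cB^{\,z}_\mu)\bigl[F(y+z)\bigr]=(\cB_{\lambda+\mu}F)(y+z).
\]
Together with \eqref{eq:conj}, this gives
\[
D_\sigma\bigl[\Delta(y)^{\sigma_1}\Delta(z)^{\sigma_2}F(y+z)\bigr]
=\Delta(y)^{\sigma_1}\Delta(z)^{\sigma_2}
\bigl(\Delta(\cB_{2\nu_0+\sigma_1+\sigma_2})F\bigr)(y+z).
\]
Take $F=\Delta^{\sigma_3+1}$ and apply Lemma~\ref{lem:bessel}.
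\end{proof}

Divided by $k_\sigma$, \eqref{eq:BS} is an identity between rational functions. So it
holds on the complexification of $V_0$, for any local branches of the powers.

\subsection{Proof of Theorem \ref{thm:cont}}
Choose $V_0$ so that its complexification is $V$ if $V$ has a complex structure, and
is the complexification of $V$ otherwise. Define
\begin{equation}\label{eq:E}
E(s)=\begin{cases}
\gamma(2s)&\text{if $V$ is split,}\\
\gamma(s)&\text{if $V$ is non-split and has no complex structure,}\\
\gamma(s)^2&\text{if $V$ has a complex structure.}
\end{cases}
\end{equation}
In these three cases $\nabla^{2s}$ equals $|\Delta|^{2s}$, $|\Delta|^s$ and
$\Delta^s\overline\Delta{}^s$ respectively, and $\nu_0$ equals $\nu$, $\nu/2$ and
$\nu/2$.

Every point of $X^3$ can be moved into $V^3$ by an element of $K$. By a partition of
unity and \eqref{eq:delta}, it is therefore enough to continue the distribution
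$\nabla(y)^{2a_1}\nabla(z)^{2a_2}\nabla(y+z)^{2a_3}$ on $V\times V$, where
$y=x_2-x_3$ and $z=x_3-x_1$.

Suppose first that $V$ has no complex structure. Let $\cO$ be one of the finitely
many connected components of $\{\Delta(y)\Delta(z)\Delta(y+z)\ne0\}$ in $V\times V$.
Let $1_\cO$ be its indicator function and put
\[
\widetilde k_\sigma=
\frac{1_\cO\,|\Delta(y)|^{\sigma_1}|\Delta(z)|^{\sigma_2}|\Delta(y+z)|^{\sigma_3}}
{\gamma(\sigma_1)\gamma(\sigma_2)\gamma(\sigma_3)\gamma(|\sigma|+\nu_0)} .
\]
If all $\Re\sigma_i$ are large, this function is of class $C^{2r_0}$, and
\eqref{eq:BS} gives
\[
\widetilde k_\sigma=\pm D_\sigma\,\widetilde k_{(\sigma_1,\sigma_2,\sigma_3+1)}
\]
on $V\times V$. The sign is that of $\Delta(y+z)$ on $\cO$. Permuting $y$, $z$ and
$-y-z$ gives the analogous relations for $\sigma_1$ and $\sigma_2$. These three
relations extend $\widetilde k_\sigma$ to an entire family of distributions. Sum over
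$\cO$, and put $\sigma=2a$ if $V$ is split and $\sigma=a$ if not.

If $V$ has a complex structure, apply the holomorphic operator $D_a$ and its
antiholomorphic counterpart. Each factor in \eqref{eq:BS} then appears twice, and the
argument is the same. \qed

\section{Evaluation of the integral}\label{sec:eval}

\subsection{Reduction to Dougall sums}
Throughout this section $a_1,a_2\ge0$ are real and $a_3=N\in\N$. We use the following
terminating sum. It is due to van Diejen \cite{vD}, and it is also a limit case of the
elliptic summation proved in \cite{Ro}.

\begin{theorem}[Multivariable Dougall sum]\label{thm:dougall}
Let $k\ge1$, $\kappa>0$, $g>0$, and put $\varrho_j=g+(k-j)\kappa$ for $1\le j\le k$.
Define $\Lambda_m$ by \eqref{eq:Lambda} with $\varrho$ in place of $\rho$, and let
\[
W_{k,\kappa,g}(x)=\prod_{i<j}h_\kappa(x_i-x_j)\,h_\kappa(x_i+x_j)\prod_jh_g(x_j).
\]
Then, with $\beta_j=1+\varrho_1+\varrho_j$,
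\[
\sum_{m_1\ge\dots\ge m_k\ge0}
\frac{W_{k,\kappa,g}(\varrho+m)}{W_{k,\kappa,g}(\varrho)}\,
\Lambda_m(a_1)\Lambda_m(a_2)\Lambda_m(N)
=\prod_{j=1}^k\frac{(\beta_j)_N\,(\beta_j+a_1+a_2)_N}{(\beta_j+a_1)_N\,(\beta_j+a_2)_N}.
\]
\end{theorem}

Letting $g\to0$ gives the same formula for $g=0$, provided that the terms with
$m_k>0$ are counted twice.

We now put all our sums in a common form. Let $U$ be the even function
\[
U(t)=\prod_{i=1}^3\frac1{\Gamma(a_i+\rho_1+1+t)\,\Gamma(a_i+\rho_1+1-t)}
\quad\text{for } |t|\le N+\rho_1,
\]
extended by $0$ for $|t|>N+\rho_1$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:U}
\Lambda_m(a_1)\Lambda_m(a_2)\Lambda_m(N)=(-1)^{|m|}\prod_j\frac{U(\rho_j+m_j)}{U(\rho_j)} .
\end{equation}
The truncation of $U$ does no harm, because both sides vanish if some $|m_j|>N$.
Writing $x=\rho+m$, respectively $x=\varrho+m$, put
\begin{align*}
Z&=\sum_{m\in\mathcal L}(-1)^{|m|}\,W(x)\prod_jU(x_j),\\
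Z(k,\kappa,g)&=\sum_{m_1\ge\dots\ge m_k\ge0}(-1)^{|m|}\,W_{k,\kappa,g}(x)\prod_jU(x_j).
\end{align*}
If $g=0$, the terms of the second sum with $x_k=0$ are multiplied by $\frac12$.

\begin{lemma}\label{lem:principle}
Suppose that $Z$ is a constant, independent of $a_1$ and $a_2$, times a product of
sums $Z(k,\kappa,g)$. Suppose that $\varrho_1=\rho_1$ for each factor, and that the
numbers $\varrho_j$ of all the factors, listed together, are
$|\rho_1|,\dots,|\rho_\ell|$. Then \eqref{eq:main} holds for $a_3=N$.
\end{lemma}

\begin{proof}
Divide by $\prod_jU(\rho_j)$, and use \eqref{eq:S}, \eqref{eq:U} and
Theorem~\ref{thm:dougall}. We find that $S(a_1,a_2,N)$ is a constant times
\[
\frac{\cD(a_1)\,\cD(a_2)\,\cD(N)\,\cD(a_1+a_2+N)}{\cD(a_1+a_2)\,\cD(a_1+N)\,\cD(a_2+N)} .
\]
Both functions equal $1$ at $a_1=0$, so the constant is $1$. Now use
$c=\cN/\cD$.
\end{proof}

\subsection{The case of a balanced Jordan algebra}
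Here $\rho_j=\frac e2+(\ell-j)\frac d4$ and $W=W_{\ell,d/4,e/2}$. (If $\ell=1$, the
value of $\kappa$ is irrelevant.) If $e>0$, then $Z=Z(\ell,\frac d4,\frac e2)$. If
$e=0$, the summand of $Z$ is even in $m_\ell$, so that $Z=2Z(\ell,\frac d4,0)$. In
both cases Lemma~\ref{lem:principle} applies.

\subsection{The case of $\R^{p,q}$ with $|p-q|=2$}
Since $\R^{1,3}\simeq\Herm_2(\C)$ is treated below, and since $p$ and $q$ may be
exchanged, we assume $p=q+2$ and $q\ge2$. Put $\kappa=\frac{q-1}2$. Then
$\rho=(\kappa+\frac12,\frac12)$. As $h_{\kappa+1}(t)=(t^2-\kappa^2)h_\kappa(t)$, we have
\[
W(x)=\bigl((x_1+x_2)^2-\kappa^2\bigr)\,h_\kappa(x_1-x_2)\,h_\kappa(x_1+x_2).
\]
The sum $Z$ runs over $x_2\in\frac12+\Z$ with $x_1-x_2\in\kappa+\N$ and
$x_1+x_2\in\kappa+1+\N$. We may add the points with $x_1+x_2=\kappa$, where $W$
vanishes. The range then becomes invariant under $x_2\mapsto-x_2$, and this
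reflection changes the sign $(-1)^{|m|}$. Since
$(x_1+x_2)^2-(x_1-x_2)^2=4x_1x_2$, pairing the terms gives
$Z=4Z(2,\kappa,\frac12)$. Lemma~\ref{lem:principle} applies.

\subsection{The case of $\Herm_\ell(\C)$}
Let $\ell\ge2$. Here $\rho_j=\frac{\ell+1}2-j$ and $W(x)=\prod_{i<j}(x_i-x_j)^2$, and
$Z$ runs over all $x_1>\dots>x_\ell$ in $\rho_1+\Z$. Put
\[
M_i=\sum_{t\in\rho_1+\Z}t^i\,(-1)^{t-\rho_1}U(t).
\]
By the Cauchy--Binet formula, $Z=\pm\det(M_{i+j})_{0\le i,j<\ell}$. The weight
$(-1)^{t-\rho_1}U(t)$ is even if $\ell$ is odd, and odd if $\ell$ is even. So half of
the moments vanish. Sorting rows and columns by parity, we get
\[
\pm Z=\begin{cases}
\det(M_{2i+2j})_{0\le i,j\le k}\;\det(M_{2i+2j+2})_{0\le i,j<k}&\text{if }\ell=2k+1,\\[2pt]
\bigl(\det(M_{2i+2j+1})_{0\le i,j<k}\bigr)^2&\text{if }\ell=2k.
\end{cases}
\]
Write each of these moments as twice a sum over $t\ge0$, with weight $\frac12$ at
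$t=0$, and apply Cauchy--Binet again. Since
$h_1(x_i-x_j)h_1(x_i+x_j)=(x_i^2-x_j^2)^2$, we obtain
\[
Z=\mathrm{const}\cdot\begin{cases}
Z(k+1,1,0)\,Z(k,1,1)&\text{if }\ell=2k+1,\\
Z(k,1,\frac12)^2&\text{if }\ell=2k.
\end{cases}
\]
Lemma~\ref{lem:principle} applies.

\subsection{The case of $\Sym_{2k+1}(\R)$}
Let $k\ge1$. Here $2\rho_j=k+1-j$ and $W(x)=\prod_{i<j}(x_i-x_j)$. The determinant of
the previous case is replaced by a Pfaffian. Splitting by a reflection is a familiar
device for orthogonal ensembles with an even weight (see \cite{Fo}). In the present
case there are two interlacing lattices, and the Pfaffian splits because its order is
odd.

\begin{proposition}\label{prop:sym}
For $V=\Sym_{2k+1}(\R)$ we have
$Z=\mathrm{const}\cdot Z(k+1,\frac12,0)\,Z(k,\frac12,\frac12)$.
\end{proposition}

\begin{proof}
Let $\mathsf A=k+2\Z$ and $\mathsf B=k+1+2\Z$. Call a strictly decreasing sequence of
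integers \emph{alternating} if its terms lie in $\mathsf A,\mathsf B,\mathsf A,\dots$
in this order. The map $m\mapsto y=2(\rho+m)$ is a bijection from $\mathcal L$ onto
the alternating sequences of length $2k+1$, and $(-1)^{|m|}=\prod_j\sqrt{-1}^{\,y_j}$.
For finitely supported functions on $\Z$, define
\[
\Omega_p(\psi_1,\dots,\psi_p)=\sum_{y\text{ alternating}}\det\bigl(\psi_i(y_j)\bigr).
\]
Put $\phi_i(y)=y^i\sqrt{-1}^{\,y}U(y/2)$ for $y\in\Z$. Then $Z$ is a constant times
$\Omega_{2k+1}(\phi_0,\dots,\phi_{2k})$.

\emph{Step 1: a Pfaffian formula.} Let
\[
\alpha(\phi)=\sum_{y\in\mathsf A}\phi(y),\quad
\beta(\phi)=\sum_{y\in\mathsf B}\phi(y),\quad
Q(\phi,\psi)=\sum_{\substack{y\in\mathsf A,\ y'\in\mathsf B\\ y>y'}}\phi(y)\psi(y'),
\]
and let $\omega(\phi,\psi)=Q(\phi,\psi)-Q(\psi,\phi)$. As exterior forms,
\begin{equation}\label{eq:pf}
\Omega_{2j}=\omega^j/j!,\qquad \Omega_{2j+1}=\alpha\wedge\omega^j/j! .
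\end{equation}
Indeed, the coefficient of $\omega^j/j!$ at $y_1>\dots>y_{2j}$ is the Pfaffian of the
corresponding principal submatrix of $\omega$. If $y_1\in\mathsf B$, its first row is
zero. If two consecutive terms have the same parity, it has two equal rows. If the
sequence is alternating, the second row has a single non-zero entry, and the Pfaffian
is $1$ by induction. The odd case follows by adjoining a point of $\mathsf B$ below
all the others.

Denote by $\Omega_p^+,\alpha^+,\beta^+,Q^+,\omega^+$ the same objects with all points
restricted to $y\ge0$, the point $0$ having weight $\frac12$. They also satisfy
\eqref{eq:pf}.

\emph{Step 2: the reflection $y\mapsto-y$.} For $\sigma=\pm1$, let $F_\sigma$ be the
span of the $\phi_i$ with $0\le i\le2k$ and $(-1)^{i+k}=\sigma$. If $\phi\in F_\sigma$,
then $\phi(-y)=\sigma\phi(y)$ on $\mathsf A$ and $\phi(-y)=-\sigma\phi(y)$ on
$\mathsf B$. In particular $\alpha=(1+\sigma)\alpha^+$ on $F_\sigma$.

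Let $\phi\in F_\sigma$ and $\psi\in F_\tau$. Split $Q(\phi,\psi)$ according to the
signs of $y$ and $y'$, counting the point $0$ half on each side. We get
\begin{align*}
Q(\phi,\psi)&=Q^+(\phi,\psi)-\tau\,\alpha^+(\phi)\beta^+(\psi)
-\sigma\tau\bigl(\alpha^+(\phi)\beta^+(\psi)-Q^+(\phi,\psi)\bigr)\\
&=(1+\sigma\tau)\,Q^+(\phi,\psi)-\tau\,\alpha(\phi)\beta^+(\psi).
\end{align*}
Let $\eta$ be the linear form equal to $-\tau\beta^+$ on $F_\tau$. On
$F_+\oplus F_-$ we thus have
\[
\omega=\bigl(2\omega^+|_{F_+}\oplus2\omega^+|_{F_-}\bigr)+\alpha\wedge\eta .
\]
The last term disappears from $\Omega_{2k+1}=\alpha\wedge\omega^k/k!$. Moreover
$\alpha=2\alpha^+$ on $F_+$ and $\alpha=0$ on $F_-$. For either parity of $k$, the
number of $\phi_i$ in $F_+$ is odd and the number in $F_-$ is even. Hence
\eqref{eq:pf} gives
\[
\Omega_{2k+1}(\phi_0,\dots,\phi_{2k})=\pm2^{k+1}\,
\Omega^+_{k+1}(\phi_0,\phi_2,\dots,\phi_{2k})\;
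\Omega^+_k(\phi_1,\phi_3,\dots,\phi_{2k-1}).
\]

\emph{Step 3: identification of the factors.} In both factors the sum runs over
$y_j=2m_j+k+1-j$, where $m$ is a partition with at most $k+1$, respectively $k$,
parts. Apart from the factors $\sqrt{-1}^{\,y_j}U(y_j/2)$, the determinants are
\[
\pm\prod_{i<j}(y_i^2-y_j^2)\qquad\text{and}\qquad
\pm\prod_{i<j}(y_i^2-y_j^2)\prod_jy_j .
\]
With $x=y/2$, these are constant multiples of $W_{k+1,1/2,0}(x)$ and
$W_{k,1/2,1/2}(x)$. The proposition follows.
\end{proof}

The numbers $\varrho_j$ of the two factors are $\frac k2,\dots,\frac12,0$ and
$\frac k2,\dots,\frac12$. So Lemma~\ref{lem:principle} applies once more.

\begin{remark}
For $\Sym_3(\R)$ and $N=1$, put
\[
u=\frac{a_1a_2}{(a_1+2)(a_2+2)},\qquad v=\frac{(2a_1+1)(2a_2+1)}{(2a_1+3)(2a_2+3)} .
\]
Summing \eqref{eq:S} directly gives $S=1-4u+3u^2+2uv-2u^2v$. This equals
$(1-u)(1-3u+2uv)$, in agreement with Proposition~\ref{prop:sym}.
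\end{remark}

\subsection{Proof of formula \eqref{eq:main}}
The four cases above cover all the algebras not excluded in Theorem~\ref{thm:main}.
For these, \eqref{eq:main} holds when $a_1,a_2\ge0$ and $a_3\in\N$. Fix $a_1$ and
$a_2$. On the half-plane $\Re a_3\ge0$ we have $|I(a)|\le1$ and $|c(a_3)|\le1$. The
right-hand side of \eqref{eq:main} is a constant times
\[
c(a_3)\,\frac{\cD(a_3)\,\cD(a_1+a_2+a_3)}{\cD(a_1+a_3)\,\cD(a_2+a_3)},
\]
which is bounded there by Stirling's formula. By Carlson's theorem the two sides
agree for all such $a_3$. They agree for all $a$ by analytic continuation. \qed

\section{Non-existence of a product formula}\label{sec:neg}

\subsection{An obstruction}
In this section $a$ and $b$ are complex numbers, and
\[
R(a,b)=S(a,b,1)=\sum_{m\in\mathcal L,\ |m_j|\le1}\dim H_m\;
\Lambda_m(1)\Lambda_m(a)\Lambda_m(b).
\]
This is a rational function. Its denominator is a product of a polynomial in $a$ and
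a polynomial in $b$, and $R(a,0)=R(0,b)=1$.

\begin{lemma}\label{lem:obst}
If $I$ is a Gamma product, there is a polynomial $A$ of degree $\ell$ such that
\begin{equation}\label{eq:A}
R(a,b)=\frac{A(0)\,A(a+b)}{A(a)\,A(b)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $c(a)=I(a,0,0)$, the function $R$ is a Gamma product in $(a,b)$. Its zeros
therefore lie on countably many lines. So its numerator is a product of polynomials of
degree one.

To find the directions of these lines, fix $x_3=\infty$ in the integral. For $a,b>0$,
this shows that $c(1)R(a,b)$ is the mean of $\delta(x,y)^2$, where $x,y\in V$ are
independent and have densities proportional to $\varpi^{-a}$ and $\varpi^{-b}$ with
respect to $dx$. The function $\delta(\infty,\cdot)^2=1/\varpi$ has a unique maximum
on $X$. It is attained at $0$ and is non-degenerate. Replace $(a,b)$ by $(ta,tb)$ and
let $t\to+\infty$. By Laplace's method, $\sqrt t\,(x-y)$ tends to a centred Gaussian
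vector whose covariance is $1/a+1/b$ times a fixed positive definite matrix, and its
moments converge. Since $\nabla^2$ is a polynomial of degree $2\ell$,
\eqref{eq:delta} gives
\[
\lim_{t\to+\infty}t^\ell R(ta,tb)=C\Bigl(\frac{a+b}{ab}\Bigr)^\ell,\qquad C>0 .
\]
Hence the leading homogeneous part of the numerator of $R$ is $(a+b)^\ell$ times a
monomial. Exactly $\ell$ of its linear factors are thus functions of $a+b$, and each
of the others is a function of $a$ or of $b$. We conclude that
$R(a,b)=A(a+b)B_1(a)B_2(b)$, with $A$ a polynomial of degree $\ell$ and $B_1,B_2$
rational. The conditions $R(a,0)=R(0,b)=1$ now give \eqref{eq:A}.
\end{proof}

\subsection{The case of a euclidean Jordan algebra}
Let $V$ be euclidean with $\ell\ge2$. Put $\theta=d/2$, so that
$\nu=1+(\ell-1)\theta$, and assume $\theta\ne1$.

\begin{proposition}\label{prop:eucl}
If $I$ is a Gamma product, then
\[
\frac{\ell\,(2\nu-\ell\theta)}{2\nu^2-\theta}
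\]
is the square of an integer having the same parity as $\ell$.
\end{proposition}

\begin{proof}
The weights occurring in $R$ are $m=(1^i,0^{\ell-i-j},(-1)^j)$. For these,
\eqref{eq:Lambda} gives
\[
\Lambda_m(a)=(-1)^{i+j}f_i(a)f_j(a),\qquad
f_i(a)=\prod_{t=0}^{i-1}\frac{a+t\theta}{a+\nu-t\theta}.
\]
Take $a=-\theta$. No denominator vanishes, because $\theta\ne1$, and
$f_i(-\theta)=0$ for $i\ge2$. The two modules with $i+j=1$ have dimension
$n=\ell\nu$. Writing $f=f_1(b)=b/(b+\nu)$, we get
\begin{equation}\label{eq:Rtheta}
R(-\theta,b)=1+\frac{2\ell\nu\theta}{(1+\nu)(\nu-\theta)}\,f+\mathrm{const}\cdot f^2 .
\end{equation}

Now assume \eqref{eq:A}. Then $A(b-\theta)/A(b)$ has no pole except at $b=-\nu$, and
this pole has order at most two. Let $\mu(z)$ be the multiplicity of $-z$ as a root of
$A$. We have $\mu(z)\le\mu(z+\theta)$ for $z\ne\nu$, and
$\mu(\nu)\le\mu(\nu+\theta)+2$. As $\mu$ has finite support, it follows that $\mu$ is
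supported on $\nu-\theta\N$, that $\mu(\nu)\le2$, and that $\mu(\nu-t\theta)$ is
non-increasing in $t\in\N$. Thus, up to a constant factor,
\[
A(b)=\prod_{t=0}^{k_1-1}(b+\nu-t\theta)\prod_{t=0}^{k_2-1}(b+\nu-t\theta),
\qquad k_1+k_2=\ell,\quad k_1,k_2\ge0 .
\]
Consequently
\[
R(-\theta,b)=\Bigl(1+\frac{k_1\theta}{\nu-k_1\theta}\,f\Bigr)
\Bigl(1+\frac{k_2\theta}{\nu-k_2\theta}\,f\Bigr).
\]
Compare the coefficient of $f$ with \eqref{eq:Rtheta}, and use
$\nu-\ell\theta=1-\theta$. This gives
\[
\frac{\ell\nu-2\theta k_1k_2}{\nu(1-\theta)+\theta^2k_1k_2}
=\frac{2\ell\nu}{(1+\nu)(\nu-\theta)} .
\]
This equation is linear in $k_1k_2$, and its solution is
$k_1k_2=\ell\nu(\ell\nu-1)/(4\nu^2-2\theta)$. Hence
\[
(k_1-k_2)^2=\ell^2-4k_1k_2=\frac{\ell\,(2\nu-\ell\theta)}{2\nu^2-\theta}.\qedhere
\]
\end{proof}

For $\Sym_\ell(\R)$ we have $\theta=\frac12$, and the quantity in
Proposition~\ref{prop:eucl} equals $1$. This excludes even $\ell$. It equals
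$\frac14$ for $\Herm_\ell(\HH)$ and $\frac9{79}$ for $\Herm_3(\OO)$, so these are
excluded too. For $\R^{1,q}$ with $q\ge2$ and $q\ne3$, it equals
$4/(2+3\theta+2\theta^2)$. This lies strictly between $0$ and $2$, so it is not an
even square.

\subsection{The case of $\R^{p,q}$ with $p,q\ge2$}
Here $n=p+q$ and $\rho=(\frac{n-2}4,\frac{p-q}4)$. The non-zero weights occurring in
$R$ are $(1,0)$, $(1,1)$ and $(1,-1)$. Put
\[
f(a)=\frac{2a}{2a+n},\qquad g_1(a)=\frac{2a+q-1}{2a+p+1},\qquad
g_2(a)=\frac{2a+p-1}{2a+q+1}.
\]
The values of $\Lambda_m$ at these weights are $-f$, $fg_1$ and $fg_2$. The dimensions
are $(p+1)(q+1)$, $p(p+3)/2$ and $q(q+3)/2$. As $b\to\infty$, the function $R(a,b)$
tends to
\begin{align*}
B(a)&=1+\frac{f(a)}{n+2}\Bigl(-2(p+1)(q+1)+p(q+1)g_1(a)+q(p+1)g_2(a)\Bigr)\\
&=\frac{(p+1)(q+1)}{n+2}\cdot
\frac{2(\tau^2+2n)\,a+n(n+2)}{(2a+n)(2a+p+1)(2a+q+1)},
\end{align*}
where $\tau=p-q$.

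If $I$ is a Gamma product, then $B(a)=A(0)/A(a)$ by \eqref{eq:A}, so $B$ has no zero.
The number $n(n+2)/(\tau^2+2n)$ must then be equal to $n$, $p+1$ or $q+1$. These three
conditions are respectively
\[
\tau^2+n-2=0,\qquad \tau(\tau+2)(\tau+n)=0,\qquad \tau(\tau-2)(\tau-n)=0 .
\]
As $n\ge4$ and $|\tau|<n$, they force $\tau\in\{0,\pm2\}$. This completes the proof of
Theorem~\ref{thm:main}. \qed

\section{The groups of real rank one and the projective space}\label{sec:rankone}

We now prove Theorem~\ref{thm:rankone}. For each of the kernels in question, define
$I$, $c$ and $R$ as before. As in Lemma~\ref{lem:obst}, if $I$ is a Gamma product,
then the numerator of $R$ is a product of polynomials of degree one. So it suffices to
exhibit an irreducible conic in that numerator.

If the square of the kernel is $\sum_i\gamma_i\psi_i$, where the $\psi_i$ are zonal
spherical functions equal to $1$ on the diagonal, then $R(a,b)$ is proportional to
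$\sum_i\gamma_i\Lambda_i(a)\Lambda_i(b)$. Here $c(s)\Lambda_i(s)$ is the eigenvalue,
on $\psi_i$, of the $2s$-th power of the kernel.

\subsection{The hyperbolic spaces}
Let $\mathbb F=\C,\HH$ or $\OO$, of real dimension $f$, and put
\[
M=\frac{fk}2,\qquad L=\frac{f(k+1)}2-1 .
\]
For $x=(1,0,\dots,0)$ the kernel is $|1-z|$, where $z$ is the first coordinate of
$y$. For $\mathbb F=\OO$ this defines it, by $\mathrm{Spin}(9)$-invariance. The
functions $\psi_1=\Re z$ and $\psi_2=(k|z|^2-1)/(k-1)$ are zonal spherical functions,
and (see \cite{JW,Jo})
\[
\Lambda_1(s)=-\frac s{s+L},\qquad \Lambda_2(s)=\frac{s\,(s+L-M)}{(s+L)(s+M)} .
\]
Since $k|1-z|^2=(k+1)-2k\psi_1+(k-1)\psi_2$, the numerator of $R$ is proportional to
\begin{multline*}
(k+1)(a+L)(b+L)(a+M)(b+M)-2k\,ab\,(a+M)(b+M)\\
+(k-1)\,ab\,(a+L-M)(b+L-M).
\end{multline*}
This polynomial vanishes on the line $a+b+L=0$. The quotient by $a+b+L$ is symmetric
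and of degree one in each variable, so it has the form $\alpha ab+\beta(a+b)+\gamma$.
Setting $b=0$, and then comparing the coefficients of $a^2b$, we find
\[
\beta=(k+1)LM,\qquad \gamma=(k+1)LM^2,\qquad \alpha=2k(f-1).
\]
Thus $\alpha\ne0$ and
\[
\alpha\gamma-\beta^2=-(k^2-1)\,LM^2\Bigl(1+\frac{f(k-1)}2\Bigr)\ne0 .
\]
The conic is therefore irreducible.

\subsection{The projective space}
Let $z=\langle x,y\rangle$ on the unit sphere of $\R^k$. We have
$kz^2=1+(k-1)\psi$, where $\psi$ is the zonal harmonic of degree two. Euler's beta
integral gives $\Lambda(s)=2s/(2s+k)$. Hence
\[
R(a,b)=1+(k-1)\Lambda(a)\Lambda(b)=\frac{k\,\bigl(4ab+2(a+b)+k\bigr)}{(2a+k)(2b+k)} .
\]
The numerator is irreducible for $k\ge2$. \qed

\appendix
\section{Structure constants}

The table lists the simple real Jordan algebras, with some repetitions in low
dimension (see \cite{HKM,BCK}). In the matrix families $\ell\ge2$, and $\OO_s$ denotes
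the split octonions. The last column records Theorem~\ref{thm:main}.

\begin{center}
\begin{tabular}{lccccl}
\toprule
$V$&$\ell$&$e$&$d_+$&$d_-$&Gamma product\\
\midrule
$\R^{n,0}$, $n\ge1$&$1$&$n-1$&$0$&$0$&yes\\
$\Mat_\ell(\R)$&$\ell$&$0$&$1$&$1$&yes\\
$\Mat_\ell(\C)$&$\ell$&$1$&$2$&$2$&yes\\
$\Mat_\ell(\HH)$&$\ell$&$3$&$4$&$4$&yes\\
$\Skew_{2\ell}(\R)$&$\ell$&$0$&$2$&$2$&yes\\
$\Skew_{2\ell}(\C)$&$\ell$&$1$&$4$&$4$&yes\\
$\Sym_\ell(\C)$&$\ell$&$1$&$1$&$1$&yes\\
$\Sym_{2\ell}(\C)\cap\Mat_\ell(\HH)$&$\ell$&$2$&$2$&$2$&yes\\
$\C^k$, $k\ge3$&$2$&$1$&$k-2$&$k-2$&yes\\
$\Herm_3(\OO_s)$&$3$&$0$&$4$&$4$&yes\\
$\Herm_3(\OO)_\C$&$3$&$1$&$8$&$8$&yes\\
\midrule
$\Sym_\ell(\R)$&$\ell$&$0$&$1$&$0$&iff $\ell$ is odd\\
$\Herm_\ell(\C)$&$\ell$&$0$&$2$&$0$&yes\\
$\Herm_\ell(\HH)$&$\ell$&$0$&$4$&$0$&no\\
$\Herm_3(\OO)$&$3$&$0$&$8$&$0$&no\\
\midrule
$\R^{p,q}$, $p\ge1$, $q\ge2$&$2$&$0$&$q-1$&$p-1$&iff $|p-q|\in\{0,2\}$\\
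\bottomrule
\end{tabular}
\end{center}

\end{document}
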